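\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{procedure}[theorem]{Procedure}
\numberwithin{equation}{section}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sort}{sort}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\title[A $q$-analogue of RSK for skyline fillings]{A $q$-analogue of the Robinson-Schensted-Knuth Algorithm for skyline fillings and the antichains it detects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E05; Secondary 05E10}
\keywords{RSK algorithm, skyline fillings, Macdonald polynomials, Cauchy identities}

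\begin{document}

\begin{abstract}
We extend Mason's bijection between $\N$-matrices and pairs of semi-skyline augmented fillings to periodic matrices and fillings with descents, so that it carries the parameter $q$. The shapes of the two fillings, together with a vector of integers, give the size of the largest antichain in every southeast quadrant of the matrix. This yields a bijective nonsymmetric $q$-Cauchy identity for every periodic Ferrers shape, and for every finite system of bounds on these antichains. For the original bijection we prove that the shapes detect no other property of the support.
\end{abstract}

\maketitle

\section{Introduction}

Let $\gamma$ be a weak composition. A {\it semi-skyline augmented filling} (SSAF) of shape $\gamma$ has $\gamma_j$ cells in column $j$, stands on the basement $1,2,\ldots$, contains no descents, and has only inversion triples \cite{M08}. The generating function $\widehat E_\gamma(x;0,0)$ of these fillings is a nonsymmetric Macdonald polynomial at $q=t=0$, known as a Demazure atom. Mason \cite[Theorem 1.1]{M08} constructed a bijection $\Phi$ from $\N$-matrices to pairs of SSAFs whose shapes rearrange the same partition. The two shapes record the right keys of the tableaux produced by the Robinson-Schensted-Knuth (RSK) algorithm \cite{M09}.

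Later work uses these shapes to decide whether a matrix vanishes outside a given diagram. Lascoux \cite{La} treats the staircase (see also \cite{CK}), and Azenhas and Emami \cite{AE} treat truncated staircases by means of $\Phi$. Feigin, Khoroshkin, and Makedonskyi \cite{FKM,KhM} obtain Cauchy identities for all Ferrers shapes. The most general bijective result we know is due to Pena \cite{P}, who characterizes the matrices supported on a skew Ferrers shape by their left and right keys. These results all have $q=0$, and they all concern the vanishing of corners of the matrix. We remove both restrictions.

Fix $m,n\ge1$. A {\it periodic matrix} is a function $A:\Z^2\to\N$ with $A(i+m,j-n)=A(i,j)$ whose support is finite modulo this translation. It is described by the numbers $a_{ijk}=A(i,j-kn)$ for $i\in[m]$, $j\in[n]$, $k\in\Z$, and its weight is $\wt(A)=\prod(q^kx_iy_j)^{a_{ijk}}$. We identify an {\it ordinary} $m\times n$ matrix with a periodic matrix in which $a_{ijk}=0$ for $k\ne0$.

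Order $\Z^2$ componentwise. Each point $z=(i,j)$ has a southeast and a northwest quadrant,
$$Q^+(z)=\{(i',j'):i'\ge i,\ j'\ge j\},\qquad Q^-(z)=\{(i',j'):i'<i,\ j'<j\}.$$
Let $r_A^\pm(z)$ be the largest size of an antichain in $\supp A\cap Q^\pm(z)$. In particular, $A$ vanishes on $Q^+(z)$ exactly when $r^+_A(z)=0$.

For $S\subseteq[n]$ define $H_S:\Z\to\Z$ as follows: $H_S(n+1)=0$, and $H_S(j)-H_S(j+1)$ is $1$ if $j$ is congruent modulo $n$ to an element of $S$ and $0$ otherwise. Thus $H_S(j)=|S\cap[j,n]|$ for $1\le j\le n+1$. For $T\subseteq[m]$ define $H_T$ in the same way with $m$ in place of $n$. When $|T|=|S|$ and $d\in\Z$, we call
$$\sigma_{T,S,d}(i,j)=H_T(i)+H_S(j)-|S|-d$$
a {\it stream function}. Our fillings are {\it cyclic skyline fillings} (CSFs), which are defined in Section~\ref{fillings} and may contain descents. We write $\lambda'$ for the conjugate of a partition $\lambda$.

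\begin{theorem}\label{main}
There is a bijection $\Phi_q$ from periodic matrices to triples $(F,G,e)$, where $F$ and $G$ are CSFs on $[n]$ and $[m]$ whose shapes $\alpha$ and $\beta$ rearrange the same partition $\lambda$, and $e\in\Z^{\lambda_1}$ satisfies $e_h\le e_{h+1}$ whenever $\lambda'_h=\lambda'_{h+1}$. It has the following properties.
\begin{enumerate}
\item[(a)] $\wt(A)=q^{\maj F+\maj G+e_1+e_2+\cdots}\,x^Gy^F$.
\item[(b)] Put $S_h=\{j:\alpha_j\ge h\}$ and $T_h=\{i:\beta_i\ge h\}$. For every $z\in\Z^2$,
$$r^+_A(z)=\max\bigl(\{0\}\cup\{\sigma_{T_h,S_h,e_h}(z):1\le h\le\lambda_1\}\bigr).$$
\item[(c)] The matrix $A$ is ordinary if and only if $\maj F=\maj G=0$ and $e=0$. In that case $F$ and $G$ have the same row sets and the same shapes as the two fillings of $\Phi(A)$.
\end{enumerate}
\end{theorem}

For Mason's bijection itself, parts (b) and (c) say that
\begin{equation}\label{finite}
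r_A^+(i,j)=\max_{h\ge1}\Bigl(\#\{a\ge i:\beta_a\ge h\}-\#\{b<j:\alpha_b\ge h\}\Bigr)
\end{equation}
on $[m]\times[n]$. The Ferrers criteria of \cite{La,AE,P} describe when this number is zero, and the case $i=1$ is contained in the description of right keys in \cite{LP}. Formula \eqref{finite} is best possible in the following sense.

\begin{theorem}\label{converse}
For ordinary matrices $A$, a property of $\supp A$ is determined by the two shapes of $\Phi(A)$ if and only if it is determined by the function $r^+_A$ on $[m]\times[n]$.
\end{theorem}

Theorem~\ref{north} gives the companion formula for $r_A^-$, so skew shapes are covered as well, and Corollary~\ref{cauchy} gives the $q$-Cauchy identities. The parameter $t$ remains zero throughout.

Bijections for periodic matrices are already known. Imamura, Mucconi, and Sasamoto's work \cite{IMS} gives one with property (a) for matrices supported on $k\ge0$, which proves the Cauchy identity for the symmetric polynomials $P_\lambda(x;q,0)$. Kwon and Lee \cite{KL} extend the affine correspondence of \cite{CPY}, from which we take the word ``stream.'' As in \cite{IMS}, we read the output from the eventual behavior of an RSK evolution, although our proofs do not use these papers. What is new in Theorem~\ref{main} is the nonsymmetric refinement (b) and its link (c) with $\Phi$. The $q$-Cauchy identities for the periodic staircase and its parabolic versions were obtained algebraically in \cite{MN,FMO,FKM2}.

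Section~\ref{fillings} describes the fillings and Section~\ref{growth} develops the growth diagrams behind $\Phi_q$. We prove Theorem~\ref{main} in Section~\ref{rsk} and Theorem~\ref{converse} in Section~\ref{support}.

\section{Combinatorial description of the functions $f_\gamma(x;q)$}\label{fillings}

\subsection{Cyclic skyline fillings}

Let $R_1,\ldots,R_s$ be subsets of $[n]$ with $|R_1|\ge\cdots\ge|R_s|$. We stack them into a filling whose $l^{th}$ row has entries $R_l$, using the multiline queue rule of Ferrari and Martin \cite{FM}. Empty sets at the end of the list have no effect.

\begin{procedure}\label{queue}{\bf The filling with row sets $R_1,\ldots,R_s$:}

P1. For $l=s-1,\ldots,1$, take the entries of $R_{l+1}$ in decreasing order of the number of cells above them, breaking ties in favor of the larger entry. Put each entry $x$, along with the cells above it, on the first uncovered entry of $R_l$ in the list $x,x+1,\ldots,n,1,\ldots,x-1$.

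P2. Put the column whose bottom entry is $j$ on the basement cell $j$.
\end{procedure}

The result $F$ is a {\it cyclic skyline filling} on $[n]$. Its {\it shape} $\gamma\in\N^n$ lists the column heights, and $x^F$ is the product of $x_j$ over its non-basement entries $j$. A {\it descent} is a cell whose entry exceeds the entry below it. Let $S_h(F)=\{j:\gamma_j\ge h\}$, and let $\maj_hF$ count the descents which lie in rows at most $h$ and in columns of height at least $h$. Then $\maj F=\sum_h\maj_hF$ is the usual major index, in which a descent contributes one more than the number of cells above it. For example, the row sets $\{1,2,3\},\{2,4\},\{3\}$ on $[4]$ give
$$\begin{array}{cccc}3&&&\\4&2&&\\1&2&3&\\ \hline {\it 1}&{\it 2}&{\it 3}&{\it 4}\end{array}
\qquad\gamma=(3,2,1,0),\quad \maj_2F=\maj_3F=1,\quad\maj F=2.$$

\begin{definition}
Let $f_\gamma(x;q)=\sum_F q^{\maj F}x^F$, summed over the CSFs of shape $\gamma$.
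\end{definition}

Lemma~\ref{shape} below shows that the shape and the major index do not depend on how ties are broken. Hence $f_\gamma$ is the polynomial $F_\gamma(x;q,0)$ of Corteel, Mandelshtam, and Williams \cite{CMW}. They prove that $f_\lambda$ is the nonsymmetric Macdonald polynomial $E_\lambda(x;q,0)$ when $\lambda$ is a partition, and that the sum of $f_\gamma$ over the rearrangements of $\lambda$ is $P_\lambda(x;q,0)$.

\subsection{A formula for the shape}

Given functions $u_1,\ldots,u_s:\Z\to\Z$, set
\begin{equation}\label{tilde}
\widetilde u_h(j)=\sup_{j_h\le\cdots\le j_1=j}\Bigl(u_1(j_1)+\sum_{l=2}^h(u_l-u_{l-1})(j_l)\Bigr).
\end{equation}
Notice that adding a constant $c_l$ to each $u_l$ adds $c_h$ to $\widetilde u_h$.

\begin{lemma}\label{tworows}
Let $X,R\subseteq[n]$ with $|X|\le|R|$. Put the elements of $X$, in any order, on elements of $R$ by the cyclic rule of P1. If $Y$ is the set of covered elements and $w$ is the number of descents created, then
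$$H_Y(j)+w=H_R(j)+\max_{j'\le j}(H_X-H_R)(j').$$
If $w=0$ and $j\ge1$, the maximum is attained with $j'\ge1$.
\end{lemma}

\begin{proof}
When $x$ is put on $y$, draw an arc from $x$ to $y$ if $x\le y$, and from $x$ to $y+n$ otherwise. Translate these arcs by all multiples of $n$, and regard $X,Y,R$ as periodic subsets of $\Z$. Let $c(j)$ count the arcs from $x$ to $y$ with $x<j\le y$. The functions $c$ and $H_Y-H_X+w$ have the same increments and both equal $w$ at $n+1$, so they coincide. Since $Y\subseteq R$, for $j'\le j$ we have
$$H_R(j)+H_X(j')-H_R(j')\le H_Y(j)+H_X(j')-H_Y(j')=H_Y(j)+w-c(j').$$
The right side is at most $H_Y(j)+w$, and both inequalities are equalities if $c(j')=0$ and $R\cap[j',j)\subseteq Y$.

If $y\in R$ and $c(y+1)>0$, then some element of $X$ passed over $y$, which was therefore already covered. So $c(y+1)=0$ for the last element $y$ to be covered, and the periodic function $c$ has zeros. (If $X=\emptyset$, then $c=0$.) The largest $j'\le j$ with $c(j')=0$ now gives equality. If $w=0$, then $c(1)=0$, which proves the last claim.
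\end{proof}

\begin{lemma}\label{shape}
If $F$ has row sets $R_l$ and $u_l=H_{R_l}$, then $\widetilde u_h=H_{S_h(F)}+\maj_hF$. If $\maj F=0$ and $j\ge1$, the supremum in \eqref{tilde} is attained with $j_h\ge1$.
\end{lemma}

\begin{proof}
For $l\le h$, let $X_l$ be the set of entries of row $l$ in the columns of height at least $h$. Then $X_h=R_h$ and $X_1=S_h(F)$. The elements of $X_{l+1}$ are placed before the other elements of $R_{l+1}$, and they cover $X_l$. Apply Lemma~\ref{tworows} to $X_{l+1}$ and $R_l$ for $l=1,\ldots,h-1$, and substitute each equation into the previous one.
\end{proof}

\subsection{Fillings without descents}

We recall the following from \cite[Section 3.1]{M08}. Sets $R_1,\ldots,R_s$ are the row sets of an SSAF if and only if $H_{R_l}\le H_{R_{l-1}}$ on $[1,n+1]$ for all $l\ge2$, and this SSAF is unique. It is built from the bottom up. The entry $j\in R_1$ goes in column $j$. The entries of each later row are placed in decreasing order, each on the leftmost uncovered entry of the previous row which is at least as large.

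\begin{lemma}\label{ssaf}
A CSF $F$ has $\maj F=0$ if and only if its row sets are those of an SSAF. In that case the two fillings have the same shape. In particular, $f_\gamma(x;0)=\widehat E_\gamma(x;0,0)$.
\end{lemma}

\begin{proof}
If $F$ has no descents, then the entries of $R_l$ stand on distinct, weakly larger entries of $R_{l-1}$, which gives the inequalities above. Conversely, these inequalities extend to all integers $j\le n+1$, because $H_R(j-n)=H_R(j)+|R|$. Lemma~\ref{shape} at $j=n+1$ then gives $\maj_hF=0$ for all $h$.

Assume these conditions and fix $j\in[1,n+1]$. By Lemma~\ref{shape},
\begin{equation}\label{cut}
|S_h(F)\cap[1,j)|=\min_{1=j_{h+1}\le j_h\le\cdots\le j_1=j}\ \sum_{l=1}^h|R_l\cap[j_{l+1},j_l)|.
\end{equation}
Let $U_l\subseteq[1,j)$ be the set of entries in row $l$ and columns $1,\ldots,j-1$ of the SSAF. It suffices to show that $|U_h|$ equals this minimum.

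A column counted by $|U_h|$ has entries $j>x_1\ge\cdots\ge x_h$. The first $l$ with $x_l\ge j_{l+1}$ satisfies $x_l\in[j_{l+1},j_l)$. Hence $|U_h|$ is at most each of the sums in \eqref{cut}.

For the reverse inequality put $j_{h+1}=1$. For $l=h,\ldots,2$, let $j_l$ be the least element of $[j_{l+1},j)\cap(R_l\setminus U_l)$, or $j$ if there is none. If $j_l<j$, then the entry $j_l$ was placed in column $j$ or beyond, so all entries of $U_{l-1}\cap[j_l,j)$ were already covered by entries larger than $j_l$. Also, every entry of $U_l\cap[j_l,j)$ stands on an entry of $U_{l-1}\cap[j_l,j)$. In all cases, therefore,
$$|U_l\cap[j_{l+1},j)|=|R_l\cap[j_{l+1},j_l)|+|U_{l-1}\cap[j_l,j)|.$$
Since $U_1=R_1\cap[1,j)$, these equations express $|U_h|$ as one of the sums in \eqref{cut}.
\end{proof}

\section{Two bijections for growth diagrams}\label{growth}

\subsection{The local rule}

Call a vector in $\Z^s$ {\it dominant} if it is weakly decreasing, and let $\sort(v)$ be the dominant rearrangement of $v$. A dominant vector $\theta$ is determined by the numbers $\theta^{[r]}=\#\{l:\theta_l\ge r\}$ for $r\in\Z$. For dominant $\xi$ and $\mu$ we write $\xi\succ\mu$ if $\xi-\mu\in\{0,1\}^s$. This is equivalent to $\mu^{[r]}\le\xi^{[r]}\le\mu^{[r-1]}$ for all $r$.

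\begin{definition}
A {\it growth diagram} of width $s$ assigns a dominant vector $\Theta(z)\in\Z^s$ to each $z\in\Z^2$ so that, at each unit square, the vectors
\begin{equation}\label{square}
\xi=\Theta(i,j),\quad\mu=\Theta(i+1,j),\quad\nu=\Theta(i,j+1),\quad\kappa=\Theta(i+1,j+1)
\end{equation}
satisfy $\xi\succ\mu$, $\xi\succ\nu$, and $\kappa=\sort(\mu+\nu-\xi)$.
\end{definition}

This form of the local rule is due to van Leeuwen \cite{vL1}; see \cite{Ak} for its relation to RSK. A {\it block} is a maximal interval of indices on which both $\mu$ and $\nu$ are constant. Let $\bar l$ be the mirror image of $l$ in its block.

\begin{lemma}\label{local}
Let $\xi\succ\mu$, $\xi\succ\nu$, and $\kappa=\sort(\mu+\nu-\xi)$. Then $\kappa_l=\mu_l+\nu_l-\xi_{\bar l}$, so $\mu\succ\kappa$ and $\nu\succ\kappa$. Moreover,
\begin{equation}\label{toggle}
\xi^{[r+1]}+\kappa^{[r]}=\max(\mu^{[r+1]},\nu^{[r+1]})+\min(\mu^{[r]},\nu^{[r]})\qquad(r\in\Z).
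\end{equation}
In particular, given $\mu$ and $\nu$, equation \eqref{toggle} determines each of $\xi$ and $\kappa$ from the other.
\end{lemma}

\begin{proof}
Let $v=\mu+\nu-\xi$. Then $\mu-v$ and $\nu-v$ lie in $\{0,1\}^s$. If $l<l'$ are in different blocks, say with $\mu_l>\mu_{l'}$, then $v_l\ge\mu_l-1\ge\mu_{l'}\ge v_{l'}$. Within a block $v$ is weakly increasing. So $v$ is sorted by reversing each block.

The difference $\xi^{[r+1]}-\max(\mu^{[r+1]},\nu^{[r+1]})$ counts the $l$ with $\mu_l=\nu_l=r$ and $\xi_l=r+1$. The difference $\min(\mu^{[r]},\nu^{[r]})-\kappa^{[r]}$ counts the $l$ with $\mu_l=\nu_l=r$ and $\kappa_l=r-1$. The map $l\mapsto\bar l$ matches these two sets.
\end{proof}

\subsection{The first coordinate of a growth diagram}

The next identity is the key to Theorem~\ref{main}(b). We write $\wedge$ and $\vee$ for minimum and maximum.

\begin{lemma}\label{flip}
In the situation of Lemma~\ref{local}, for all $a,b\in[s]$,
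$$\max_{l\ge a,\ l'\ge b}(\mu_l+\nu_{l'}-\xi_{l\wedge l'})=\mu_a+\nu_b-\min_{l\le a,\ l'\le b}(\mu_l+\nu_{l'}-\kappa_{l\vee l'}).$$
\end{lemma}

\begin{proof}
By symmetry assume $a\le b$. Let $\epsilon=\xi-\mu$, so that $\nu_l-\kappa_l=\epsilon_{\bar l}$. A pair with $l>l'$ can be replaced by $(l',l')$ in the maximum, and by $(l,l)$ in the minimum, without loss. So we may require $l\le l'$ on both sides. Optimizing over $l'$ on the left and over $l$ on the right turns the two sides into
$$\max_{l\ge a}(\nu_{l\vee b}-\epsilon_l)\qquad\text{and}\qquad\nu_b-\min_{l\le b}(\mu_{l\wedge a}-\mu_a+\epsilon_{\bar l}).$$
Each of these is $\nu_b$ or $\nu_b-1$. Let $I=\{l:\mu_l\le\mu_a,\ \nu_l\ge\nu_b\}$. This is a union of blocks which contains $a$ and $b$.

The first expression equals $\nu_b$ exactly when $\epsilon_l=0$ for some $l\in I$ with $l\ge a$. The condition $l\ge a$ can be dropped. Indeed, if $l\in I$, $l<a$, and $\epsilon_l=0$, then $\xi_a\le\xi_l=\mu_l=\mu_a$, so $\epsilon_a=0$.

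The second expression equals $\nu_b$ exactly when $\epsilon_{\bar l}=0$ for some $l\in I$ with $l\le b$. The condition $l\le b$ can also be dropped. Indeed, if $l\in I$, $l>b$, and $\epsilon_{\bar l}=0$, then $\kappa_b\ge\kappa_l=\nu_l=\nu_b$, so $\epsilon_{\bar b}=0$.

Since $I$ is preserved by $l\mapsto\bar l$, the two conditions are equivalent.
\end{proof}

The {\it level} of $(i,j)$ is $ni+mj$. It is invariant under translation by $(m,-n)$. A statement holds {\it at low levels} if it holds at all points whose level is below some constant, and similarly {\it at high levels}. The following formula resembles the path formulas of Noumi and Yamada \cite{NY} and of Biane, Bougerol, and O'Connell \cite{BBO}.

\begin{proposition}\label{first}
Let $\Theta$ be a growth diagram such that $\Theta_l(i,j)=u_l(i)+v_l(j)$ at low levels, for every $l$. Then for all $(i,j)\in\Z^2$,
$$\Theta_1(i,j)=\max_{1\le h\le s}\bigl(\widetilde u_h(i)+\widetilde v_h(j)\bigr).$$
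\end{proposition}

\begin{proof}
Take $i_0<i$ and $j_0<j$, and put $p=(i_0,j_0)$. Consider lattice paths from $(i,j_0)$ to $(i_0,j)$ with steps $(-1,0)$ and $(0,1)$. A {\it labeling} gives each vertex $w$ of a path a label $h(w)\in[s]$. Both endpoints must have label $1$, and $h(w)\ge h(w')$ for each edge with ends $w<w'$. Such an edge has weight
$$\tfrac12\Theta_{h(w)}(w)-\tfrac12\Theta_{h(w')}(w')-\min_{h(w')\le l\le h(w)}\bigl(\Theta_l(w)-\Theta_l(w')\bigr).$$
The {\it value} of the path is the largest total weight of a labeling.

We claim that all paths have the same value. It is enough to compare two paths which pass on opposite sides of one square \eqref{square}. Fix the labels $a$ at $\mu$ and $b$ at $\nu$. On the path through $\xi$, the two edges contribute at best
$$\max\bigl(\xi_h-(\xi_l-\mu_l)-(\xi_{l'}-\nu_{l'})\bigr)-\tfrac12(\mu_a+\nu_b),$$
where $a\le l\le h$ and $b\le l'\le h$. The best choice of $h$ is $l\vee l'$. On the path through $\kappa$, they contribute at best
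$$\tfrac12(\mu_a+\nu_b)-\min\bigl(\kappa_h+(\mu_l-\kappa_l)+(\nu_{l'}-\kappa_{l'})\bigr),$$
where $h\le l\le a$ and $h\le l'\le b$. The best choice of $h$ is $l\wedge l'$. These contributions are equal by Lemma~\ref{flip}, which proves the claim.

Put $C=\frac12(\Theta_1(i,j_0)+\Theta_1(i_0,j))$. On the path through $(i,j)$ all labels must be $1$, so the value is $\Theta_1(i,j)-C$.

Now take $i_0$ and $j_0$ so small that $\Theta=u+v$ along the path through $p$. Here the labels increase weakly from both ends to a label $h$ at $p$. Choosing an index $l$ on each edge amounts to choosing
$$i_0=i_{h+1}\le i_h\le\cdots\le i_1=i,\qquad j_0=j_{h+1}\le j_h\le\cdots\le j_1=j,$$
where the edges in $[i_{l+1},i_l]$ and in $[j_{l+1},j_l]$ receive the index $l$. The halves telescope, and the total weight is
$$\Theta_h(p)-\sum_{l=1}^h\bigl(u_l(i_{l+1})-u_l(i_l)\bigr)-\sum_{l=1}^h\bigl(v_l(j_{l+1})-v_l(j_l)\bigr)-C.$$
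Since $\Theta_h(p)=u_h(i_0)+v_h(j_0)$, this is the sum of the expressions in \eqref{tilde} for $u$ and for $v$, minus $C$. We have proved the formula with the suprema restricted to $i_h\ge i_0$ and $j_h\ge j_0$. Let $i_0,j_0\to-\infty$.
\end{proof}

\subsection{A bijection between periodic matrices and growth diagrams}

Let $A$ be a periodic matrix. Each quadrant contains finitely many nonzero entries, so we may let $\Lambda^\pm(z)$ be the RSK shape of the restriction of $A$ to $Q^\pm(z)$. We use two classical facts.

The first is Greene's theorem \cite{Gr}. The sum of the first $c$ parts of an RSK shape is the largest sum of entries over a union of $c$ chains, and the number of parts is the largest size of an antichain in the support. In particular, the shape is unchanged when the matrix is rotated by $180^\circ$.

The second is Fomin's local rule \cite[Section 4.1]{Kr}. Let $\xi,\mu,\nu,\kappa$ be the values of $\Lambda^+$ at the four points in \eqref{square}. Then $\xi/\mu$, $\xi/\nu$, $\mu/\kappa$, and $\nu/\kappa$ are horizontal strips, and
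\begin{equation}\label{fomin}
\xi_1=(\mu_1\vee\nu_1)+A(i,j),\qquad\xi_{r+1}+\kappa_r=(\mu_{r+1}\vee\nu_{r+1})+(\mu_r\wedge\nu_r)\quad(r\ge1).
\end{equation}
The same holds for $\Lambda^-$ with $\xi$ and $\kappa$ exchanged.

Let $s=s(A)$ be the largest sum of entries along a chain. It is finite because a chain meets each orbit of the translation at most once. If $z'$ is $z$, $z+(1,0)$, or $z+(0,1)$, then a chain in $Q^-(z')$ followed by a chain in $Q^+(z)$ is again a chain. Hence
\begin{equation}\label{room}
\Lambda^+_1(z)+\Lambda^-_1(z')\le s.
\end{equation}
We may therefore define a dominant vector $\Theta_A(z)\in\Z^s$ by
$$\Theta_A^{[r]}(z)=\Lambda^+_r(z)\quad(r\ge1),\qquad\Theta_A^{[r]}(z)=s-\Lambda^-_{1-r}(z)\quad(r\le0).$$
Its positive entries are the column lengths of $\Lambda^+(z)$, and its negative entries are the negatives of the column lengths of $\Lambda^-(z)$. For $s\ge1$ and $\Theta=\Theta_A$ this gives
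\begin{equation}\label{ranks}
r_A^+=\max(0,\Theta_1),\qquad r_A^-=\max(0,-\Theta_s).
\end{equation}

Call a growth diagram {\it proper} if it is invariant under translation by $(m,-n)$ and all of its coordinates tend to $+\infty$ as the level tends to $-\infty$, and to $-\infty$ as the level tends to $+\infty$.

\begin{proposition}\label{matrices}
For $s\ge1$, the map $A\mapsto\Theta_A$ is a bijection from periodic matrices with $s(A)=s$ to proper growth diagrams of width $s$.
\end{proposition}

\begin{proof}
The relations $\succ$ for $\Theta_A$ follow from the horizontal strip conditions and \eqref{room}. Equation \eqref{toggle} is the second equation of \eqref{fomin} for $\Lambda^+$ when $r\ge1$, and for $\Lambda^-$ when $r\le-1$. When $r=0$ it follows from the first equation of \eqref{fomin} for both, since $A(i,j)$ cancels. So $\Theta_A$ is a periodic growth diagram by Lemma~\ref{local}.

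Given $c$, at low levels $Q^+(z)$ contains $c$ disjoint translates of a chain with sum $s$. Greene's theorem gives $\Lambda^+_c(z)=s$, so all coordinates of $\Theta_A(z)$ are at least $c$. The same argument applies to $Q^-(z)$ at high levels. Thus $\Theta_A$ is proper.

Conversely, let $\Theta$ be proper. In the notation \eqref{square}, the only possible choice of $A$ is
\begin{equation}\label{recover}
A(i,j)=\xi^{[1]}-\max(\mu^{[1]},\nu^{[1]})=\min(\mu^{[0]},\nu^{[0]})-\kappa^{[0]}.
\end{equation}
This function is nonnegative and periodic, and it vanishes at low and at high levels. So it is a periodic matrix. The partitions $(\Theta^{[r]}(z))_{r\ge1}$ are empty at high levels and satisfy \eqref{fomin}. They equal $\Lambda^+(z)$ by downward induction on the level. In the same way, $(s-\Theta^{[1-r]}(z))_{r\ge1}=\Lambda^-(z)$. Finally, $\Lambda_1^+=s$ at low levels, so $s(A)=s$ and $\Theta=\Theta_A$.
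\end{proof}

\subsection{A bijection between growth diagrams and streams}

Consider a sequence $\varphi=(\varphi_1,\ldots,\varphi_s)$ of stream functions $\varphi_h=\sigma_{R'_h,R_h,d_h}$. Call it {\it admissible} if $|R_1|\ge\cdots\ge|R_s|>0$, and $\varphi_h\ge\varphi_{h+1}$ everywhere whenever $|R_h|=|R_{h+1}|$. The function $\varphi_h$ differs by a bounded amount from $-|R_h|/mn$ times the level. If $|R_h|=|R_{h+1}|$, then $\varphi_h-\varphi_{h+1}$ is invariant under translation by $(0,n)$. It follows that $\varphi$ is admissible exactly when it is dominant at low levels and its coordinates tend to $+\infty$ as the level tends to $-\infty$.

If $|R_1|\ge\cdots\ge|R_s|>0$, let $F$ and $G$ be the CSFs with row sets $R_h$ and $R'_h$, and put
\begin{equation}\label{defe}
e_h=d_h-\maj_hF-\maj_hG,\qquad g_h=\sigma_{S_h(G),S_h(F),e_h}.
\end{equation}
Write $\varphi_h(i,j)=u_h(i)+v_h(j)$ with $u_h=H_{R'_h}-|R_h|-d_h$ and $v_h=H_{R_h}$. Lemma~\ref{shape} gives
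\begin{equation}\label{keys}
g_h(i,j)=\widetilde u_h(i)+\widetilde v_h(j).
\end{equation}

\begin{proposition}\label{streams}
Every proper growth diagram $\Theta$ agrees at low levels with a unique admissible sequence $\varphi$. The map $\Theta\mapsto\varphi$ is a bijection, and $\Theta_1=\max_hg_h$.
\end{proposition}

\begin{proof}
At the square \eqref{square}, put $\Delta_h(i,j)=\sum_{l\le h}(\xi+\kappa-\mu-\nu)_l$. Sorting a vector cannot decrease its partial sums, so $\Delta_h\ge0$. On the other hand, $\Delta_h(i,j)=E(j)-E(j+1)$, where
$$E(j)=\sum_{l\le h}\bigl(\Theta_l(i,j)-\Theta_l(i+1,j)\bigr)\in[0,h].$$
So for each $i$ only finitely many $\Delta_h(i,j)$ are nonzero. By periodicity, $\xi+\kappa=\mu+\nu$ at low levels.

At low levels, then, $\Theta(i,j)-\Theta(i+1,j)$ depends only on $i$, and $\Theta(i,j)-\Theta(i,j+1)$ depends only on $j$. These vectors of zeros and ones have periods $m$ and $n$ respectively. Their $h^{th}$ coordinates are thus the indicator functions of sets $R'_h\subseteq[m]$ and $R_h\subseteq[n]$, and $\Theta_h-H_{R'_h}-H_{R_h}$ is constant at low levels. Invariance under $(m,-n)$ forces $|R'_h|=|R_h|$. Hence $\Theta$ agrees at low levels with a unique sequence of stream functions, which is admissible because $\Theta$ is proper.

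Conversely, an admissible $\varphi$ is dominant at low levels and satisfies $\kappa=\mu+\nu-\xi$, so it obeys the local rule there. By Lemma~\ref{local} and upward induction on the level, it extends uniquely to a growth diagram $\Theta$, and this diagram is periodic. Proposition~\ref{first} and \eqref{keys} give $\Theta_1=\max_hg_h$. Each $g_h$ tends to $-\infty$ as the level tends to $+\infty$, so $\Theta$ is proper.
\end{proof}

\section{An analogue of the RSK Algorithm for periodic matrices}\label{rsk}

\subsection{The map $\Phi_q$}

The zero matrix is sent to the empty triple. For every other matrix we compose the two bijections of Section~\ref{growth}.

\begin{procedure}{\bf The map $\Phi_q:A\longrightarrow(F,G,e)$:}

P1. Form the growth diagram $\Theta_A$.

P2. Read off the stream functions $\varphi_h=\sigma_{R'_h,R_h,d_h}$ with which it agrees at low levels.

P3. Build $F$ from the sets $R_h$ and $G$ from the sets $R'_h$ by Procedure~\ref{queue}.

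P4. Set $e_h=d_h-\maj_hF-\maj_hG$.
\end{procedure}

To invert the map, recover $\varphi$ from the triple, extend it by the local rule, and apply \eqref{recover}.

For example, let $m=2$ and $n=3$, and let the nonzero entries of $A$ be $a_{2,1,0}=a_{1,3,1}=a_{2,2,1}=1$. Then $F$ has row sets $\{1,2\},\{3\}$ and $G$ has row sets $\{1,2\},\{2\}$, with $d=(1,1)$. We get $\alpha=(2,1,0)$, $\beta=(1,2)$, $\maj F=1$, $\maj G=0$, and $e=(1,0)$. At $z=(2,1)$ both $\varphi_1$ and $\varphi_2$ vanish, while $g_2(z)=1=r^+_A(z)$.

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{matrices} and~\ref{streams}, the map $A\mapsto\varphi$ is a bijection onto admissible sequences. The shapes of $F$ and $G$ rearrange the partition $\lambda$ with $\lambda'_h=|R_h|$. It remains to express admissibility in terms of $e$.

Suppose that $\lambda'_h=\lambda'_{h+1}$. In the notation of \eqref{keys}, the function $v_{h+1}-v_h$ is periodic, so \eqref{tilde} gives $\widetilde v_{h+1}=\widetilde v_h+\max(v_{h+1}-v_h)$. The same holds for $u$. Since $S_h=S_{h+1}$ and $T_h=T_{h+1}$, we find
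$$e_h-e_{h+1}=g_{h+1}-g_h=\max(\varphi_{h+1}-\varphi_h).$$
So $\varphi_h\ge\varphi_{h+1}$ if and only if $e_h\le e_{h+1}$, and $\Phi_q$ is a bijection onto the stated set.

(a) Write $\Theta=\Theta_A$. Sorting preserves the sum of the coordinates, so the equality $\sum_h\Theta_h=\sum_h\varphi_h$ extends from low levels to all of $\Z^2$. That is,
$$\sum_h\varphi_h(z)=|\Lambda^+(z)|-|\Lambda^-(z)|.$$
Subtracting the values at $(i,j)$ and $(i+1,j)$ shows that the $i^{th}$ row sum of $A$ is the number of $h$ with $i\in R'_h$. The columns are treated in the same way, which accounts for $x^Gy^F$. At $z=(m+1,1)$ the left side is $-\sum d_h$. For $i\in[m]$ and $j\in[n]$, the orbit of $(i,j-kn)$ has $\max(-k,0)$ points in $Q^+(z)$ and $\max(k,0)$ points in $Q^-(z)$. Hence $\sum ka_{ijk}=\sum d_h=\maj F+\maj G+\sum e_h$.

(b) This is \eqref{ranks} combined with Proposition~\ref{streams}.

(c) Let $A$ be ordinary, and let $R_h$ and $R'_h$ now denote the row sets of the two fillings of $\Phi(A)$. By \cite[Section 4.1]{M08}, they are the rows of the reverse RSK tableaux of $A$. These are the transposes of the RSK tableaux for the reversed alphabets. So the $h^{th}$ column of $\Lambda^+(1,j)$ has length $H_{R_h}(j)$ for $1\le j\le n+1$, and the $h^{th}$ column of $\Lambda^+(i,1)$ has length $H_{R'_h}(i)$ for $1\le i\le m+1$. The shape $\Lambda^-$ is empty at these points. Thus $\Theta_h$ agrees with $\psi_h=\sigma_{R'_h,R_h,0}$ along the infinite staircase formed by these points and their translates.

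Every point weakly northwest of the staircase has a translate $(i,j)$ with $1\le i\le m+1$ and $j\le1$. There $\psi_h(i,j)=H_{R'_h}(i)+H_{R_h}(j+n)$, which is weakly decreasing in $h$ by the inequalities in the proof of Lemma~\ref{ssaf}. So $\psi$ obeys the local rule in this region. By Lemma~\ref{local}, the rule determines $\xi$ from $\mu,\nu,\kappa$. Working northwest from the staircase, we obtain $\Theta=\psi$ throughout the region.

Therefore $F$ and $G$ have row sets $R_h$ and $R'_h$, and $d=0$. Lemma~\ref{ssaf} gives $\maj F=\maj G=0$, hence $e=0$, and also gives the equality of shapes. Every triple with $\maj F=\maj G=0$ and $e=0$ arises in this way, by Lemma~\ref{ssaf} and the surjectivity of $\Phi$.
\end{proof}

\subsection{Northwest quadrants}

Let $\Phi_q(A)=(F,G,e)$ and $s=\lambda_1$. Let $F^*$ be the CSF with row sets $[n]\setminus R_s,\ldots,[n]\setminus R_1$, and define $G^*$ similarly on $[m]$. For $h\in[s]$ and $l=s+1-h$, put
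$$S_h^-=[n]\setminus S_l(F^*),\qquad T_h^-=[m]\setminus S_l(G^*),\qquad e_h^-=d_h+\maj_lF^*+\maj_lG^*.$$

\begin{theorem}\label{north}
For every $z\in\Z^2$,
$$r_A^-(z)=\max\bigl(\{0\}\cup\{-\sigma_{T^-_h,S^-_h,e^-_h}(z):1\le h\le s\}\bigr).$$
If $A$ is ordinary, then $e^-=0$, so $r^-_A$ depends only on the shapes of $F^*$ and $G^*$.
\end{theorem}

\begin{proof}
Let $\Theta=\Theta_A$ and $\Theta^*_l(i,j)=-\Theta_{s+1-l}(i,j)-i-j$. The vectors $\Theta^*(z)$ are dominant, and their differences along edges are the reversed complements of those of $\Theta$. They satisfy the local rule, so $\Theta^*$ is a growth diagram. Since $H_{[n]\setminus R}(j)=n+1-j-H_R(j)$, at low levels and with $h=s+1-l$ we have
$$\Theta_l^*(i,j)=H_{[m]\setminus R'_h}(i)+H_{[n]\setminus R_h}(j)+\lambda'_h+d_h-m-n-2.$$
Proposition~\ref{first} does not require periodicity. Together with Lemma~\ref{shape}, it gives
$$\Theta_1^*(i,j)=\max_h\bigl(-\sigma_{T_h^-,S_h^-,e_h^-}(i,j)\bigr)-i-j.$$
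The formula now follows from \eqref{ranks}. If $A$ is ordinary, then $d=0$. The inequalities which characterize the row sets of an SSAF are preserved by complementing and reversing, so $\maj F^*=\maj G^*=0$ by Lemma~\ref{ssaf}.
\end{proof}

The complement of a skew Ferrers shape is a union of quadrants of the two kinds. Theorems~\ref{main} and~\ref{north} therefore characterize the matrices supported on any such shape, ordinary or periodic. The ordinary case is the problem solved in \cite{P}.

\subsection{Cauchy identities}

Put $(q)_\lambda=\prod_{k\ge1}\prod_{c=1}^{\lambda_k-\lambda_{k+1}}(1-q^c)$.

\begin{cor}\label{cauchy}
Let $C\subset\Z^2$ be finite and nonempty, and let $B:C\to\N$. Then
$$\sum_{A:\ r_A^+\le B\text{ on }C}\wt(A)=\sum_\lambda\frac1{(q)_\lambda}\sum_{\alpha,\beta}q^{D(\alpha,\beta)}f_\beta(x;q)f_\alpha(y;q),$$
where $\alpha\in\N^n$ and $\beta\in\N^m$ run over the rearrangements of $\lambda$, and
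$$D(\alpha,\beta)=\sum_{h=1}^{\lambda_1}\max_{z\in C}\bigl(\sigma_{T_h,S_h,0}(z)-B(z)\bigr).$$
\end{cor}

\begin{proof}
By Theorem~\ref{main}(b), the condition on $A$ says that each $e_h$ is at least the $h^{th}$ term of $D(\alpha,\beta)$. This term is the same for all $\lambda_k-\lambda_{k+1}$ indices $h$ with $\lambda'_h=k$, and on these indices $e$ is weakly increasing. So the sum of $q^{e_1+e_2+\cdots}$ is $q^{D(\alpha,\beta)}/(q)_\lambda$. Now apply Theorem~\ref{main}(a).
\end{proof}

A {\it periodic Ferrers shape} is a nonempty proper order ideal $Y$ of $\Z^2$ which is invariant under $(m,-n)$. Take $B=0$, and let $C$ consist of the first point outside $Y$ in each of the rows $1,\ldots,m$. The left side of Corollary~\ref{cauchy} is then the product of $(1-q^kx_iy_j)^{-1}$ over all $i\in[m]$, $j\in[n]$, $k\in\Z$ with $(i,j-kn)\in Y$.

The choice $C=\{(m+1,1)\}$, $B=0$ gives $D=0$, and we recover the Cauchy identity for $P_\lambda(x;q,0)$. For $m=n$ and $Y=\{(i,j):i+j\le n+1\}$ we obtain a bijective expansion of
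$$\prod_{i+j\le n+1}\frac1{1-x_iy_j}\ \prod_{i,j\in[n]}\ \prod_{k\ge1}\frac1{1-q^kx_iy_j},$$
with
$$D(\alpha,\beta)=\sum_h\max_{i\in[n]}\bigl(|T_h\cap[i,n]|-|S_h\cap[1,n+1-i]|\bigr).$$
After the variables $y_j$ are reversed, this product is the kernel of Mimachi and Noumi at $t=0$ \cite{MN,FMO}. Our expansion is in the basis $f_\gamma$ rather than the basis $E_\gamma$ used there.

For ordinary matrices, \eqref{finite} expands the sum over $r_A^+\le B$ into products $\widehat E_\beta(x;0,0)\widehat E_\alpha(y;0,0)$ with coefficients $0$ and $1$. When $B$ is the southeast rank function of a partial permutation, these matrices index the standard monomials of a matrix Schubert variety \cite{KM}, up to rotation. Thus $\Phi$ restricts to the standard monomials of every matrix Schubert variety.

\section{Properties of the support determined by the shapes}\label{support}

In this section all matrices are ordinary. For $D\subseteq[m]\times[n]$, let $r_D(i,j)$ be the largest size of an antichain in $D\cap Q^+(i,j)$. Let $\sim$ be the equivalence relation on such sets generated by $\supp A\sim\supp A'$ whenever $\Phi(A)$ and $\Phi(A')$ have the same pair of shapes. By \eqref{finite}, $D\sim D'$ implies $r_D=r_{D'}$. Theorem~\ref{converse} amounts to this statement and its converse.

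\subsection{Two moves}

Read $A$ row by row from the top, writing $A(i,j)$ copies of $j$ for $j=1,\ldots,n$ in turn. Fix $j$, and match each letter $j$ with the nearest unmatched $j+1$ to its left, if there is one. The crystal operator $\tilde e_j$ changes the leftmost unmatched $j+1$ into $j$. It acts on the insertion tableau by the corresponding operator and fixes the recording tableau \cite{vL2}.

The tableaux whose right key is at most a given key form a Demazure crystal \cite{LS}. A Demazure crystal meets a $j$-string in the empty set, in the highest element alone, or in the whole string \cite{Ka}. So all elements of a string other than the highest have the same right key. The shapes of $\Phi(A)$ are the weights of the right keys of the two tableaux \cite{M09}. Consequently, {\it if there are at least two unmatched letters $j+1$, then $A$ and $\tilde e_jA$ have the same pair of shapes.}

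Given $D$ and $j$, list from top to bottom the rows in which $D$ meets column $j$ or $j+1$. Give such a row type $\mathsf L$ if it meets only column $j$, type $\mathsf R$ if it meets only column $j+1$, and type $\mathsf B$ if it meets both. The following moves are modeled on the chute moves of Bergeron and Billey \cite{BB}.

\begin{lemma}\label{moves}
\begin{enumerate}
\item If row $i$ has type $\mathsf R$, and it is first in the list or follows a row of type $\mathsf L$, then $D\sim D\cup\{(i,j)\}$.
\item If row $i$ has type $\mathsf B$ and the next row in the list has type $\mathsf R$, then $D\sim D\setminus\{(i,j+1)\}$.
\end{enumerate}
The same statements hold with rows and columns exchanged.
\end{lemma}

\begin{proof}
We choose a matrix $A$ with support $D$, all of whose nonzero entries are $1$ except as follows. In case (1), put $m+2$ at $(i,j+1)$, and put $m$ in column $j$ of the preceding row of type $\mathsf L$, if there is one. In case (2), put $m$ at $(i,j)$, and put $m+2$ in column $j+1$ of the next row, which has type $\mathsf R$.

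In both cases every $j+1$ above row $i$ is matched, the first $j+1$ of row $i$ is unmatched, and at least two letters $j+1$ are unmatched. So $\tilde e_j$ moves one unit from $(i,j+1)$ to $(i,j)$, and this changes the support as claimed. The last statement holds because transposing $A$ exchanges the two fillings \cite[Section 4.2]{M08}.
\end{proof}

\subsection{A normal form}

Call $D$ {\it left-justified} if each row $i$ is an initial segment $[1,c_i]$. Call it {\it normal} if in addition $c_i\ge r_D(i+1,1)$ for all $i$.

\begin{lemma}\label{normal}
Every $D$ is equivalent to a normal set.
\end{lemma}

\begin{proof}
If $D$ is not left-justified, then some pair of adjacent columns has a row of type $\mathsf R$. Take the first such row. If it follows a row of type $\mathsf B$, apply move (2) to that row. Then apply move (1). This either increases $|D|$, or preserves $|D|$ and decreases the sum of the column indices. So we reach a left-justified set after finitely many steps.

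Suppose that this set $D$ is not normal. Let $i$ be the largest index with $c_i<r_D(i+1,1)$, and put $c=c_i$. For $k>i$ we have $c_k\ge r_D(k,1)$. Indeed, an antichain whose top cell is in row $k$ has at most $c_k$ cells, and $c_k\ge r_D(k+1,1)$. Therefore
$$c_{i+u}\ge r_D(i+1,1)-(u-1)\ge c+2-u\qquad(1\le u\le c+1).$$
Put $D^+=D\cup\{(i,c+1)\}$ and $D_u=D^+\setminus\{(i+u,c+1-u)\}$ for $0\le u\le c+1$. Then $D_0=D$ and $D_{c+1}=D^+$.

Let $u\le c$, and compare rows $i+u$ and $i+u+1$ of $D_u$. The first $c-u$ columns meet both rows, and column $c+1-u$ meets only the lower one. If $u<c$, the transposed move (2) deletes $(i+u+1,c-u)$. The transposed move (1) then adds $(i+u,c+1-u)$. Hence $D_u\sim D_{u+1}$, and so $D\sim D^+$. The set $D^+$ is left-justified and larger than $D$, so repetition leads to a normal set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
By Lemma~\ref{normal}, it suffices to show that a normal set $D$ is determined by $r=r_D$. We claim that
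$$r(i,j)>r(i+1,j)\iff j+r(i+1,j)\le c_i.$$
If the left side holds, then an antichain of size $r(i+1,j)+1$ has its top cell in row $i$, and so lies in the columns $[j,c_i]$. If the right side holds, slide a largest antichain of $D\cap Q^+(i+1,j)$ to the left into consecutive columns starting at $j$, and add the cell $(i,j+r(i+1,j))$.

As $j$ runs from $1$ to $n+1$, the number $j+r(i+1,j)$ rises from $1+r(i+1,1)$ to $n+1$ in steps of $0$ or $1$. Also $r(i+1,1)\le c_i\le n$. It follows that $c_i$ is the largest value of $j+r(i+1,j)$ for which $r(i,j)>r(i+1,j)$, and that $c_i=r(i+1,1)$ if there is no such $j$. So $r$ determines $D$.
\end{proof}

Theorem~\ref{converse} does not extend to all periodic matrices with $e$ included among the data. When $m=n=1$, the vector $e$ determines $A$, whereas $r_A^+$ depends only on $e_1$.

\end{document}
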